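\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hcentering]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}[defin]{Remark}
\theoremstyle{plain}
\newtheorem{theo}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lem}[defin]{Lemma}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mX}{\mathcal{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sp}{Sp}

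\begin{document}

\title{Descent of the Hodge line bundle to the moduli space of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Some power of the Hodge line bundle descends to the coarse moduli scheme of principally polarized abelian varieties of dimension $g$. We determine the least such power over $\Z[1/2]$ for every $g\geq2$. Its odd part is that of the Todd denominator $\prod_p p^{\lfloor 2g/(p-1)\rfloor}$. Over $\Z$, for $g\geq3$, the least power is the Todd denominator times a power of $2$. It follows that the ring of Siegel modular forms over $\Z$ needs a generator of weight at least $3\cdot4^g$. We also obtain, in odd residue characteristic $p$, the optimal bound for the power of $p$ in the denominator of the base change conductor of a principally polarized abelian variety with potentially good reduction.
\end{abstract}

\maketitle
\tableofcontents

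\section{Introduction}
\addtocounter{subsection}{1}

\subsubsection{}
Let $\mA_g$ be the stack of principally polarized abelian varieties of dimension $g$ over $\Z$. Let $\rho\colon\mA_g\to A_g$ be its coarse moduli scheme and $\omega$ the determinant of the Hodge bundle. We say that $\omega^n$ \emph{descends} if it is the pull-back of a line bundle on $A_g$. Some positive power descends, see \cite[V.2]{FC90}, and the problem is to find the least one. For elliptic curves it is $12$, the weight of the discriminant \cite{De75}.

On a tame stack, a line bundle descends exactly when the automorphism groups act trivially on its fibres \cite[Theorem 10.3]{Al13}. This criterion is used in \cite[11.3.1]{vKK23} for certain Hilbert moduli stacks. It applies to $\mA_g$ once the primes $p\leq2g+1$ are inverted. At the other primes it fails, since a $p$-group acts trivially on every line in characteristic $p$. Taking norms shows that the least power divides the Minkowski number, whose $p$-adic valuation is $\sum_{i\geq0}\lfloor 2g/(p^i(p-1))\rfloor$. For $g\geq3$ we know of no earlier improvement on these two bounds. Put
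\[
m_p=\Big\lfloor\frac{2g}{p-1}\Big\rfloor,\qquad T(2g)=\prod_p p^{m_p}.
\]
The integer $T(2g)$ is the denominator of the Todd polynomial of degree $2g$. Its first values are $12$, $720$, $60480$.

\begin{theo}\label{theo:main}
\leavevmode
\begin{enumerate}
\item[(i)] Let $g\geq2$. Over $\Z[1/2]$, the line bundle $\omega^n$ descends if and only if $n$ is divisible by
\[
2^{\lfloor\log_2 2g\rfloor}\prod_{p\neq2}p^{m_p}.
\]
\item[(ii)] Let $g\geq3$. Over $\Z$, the least positive $n$ such that $\omega^n$ descends is $N_g=2^a\,T(2g)$, for an integer $a$ with $0\leq a\leq g+v_2(g!)$.
\end{enumerate}
\end{theo}

We do not determine the integer $a$. The power of an odd prime $p$ in Theorem~\ref{theo:main} is smaller than in the Minkowski number as soon as $2g\geq p(p-1)$. It grows exponentially with $g$, whereas the tame criterion only produces powers $p^b$ with $p^{b-1}(p-1)\leq2g$.

The first application concerns the ring of Siegel modular forms of level one over $\Z$, which is finitely generated by \cite[V.2.3]{FC90}. For $g=2$, Igusa \cite{Ig79} found a minimal system of fifteen generators. The last one has weight $48$, although weight $35$ suffices over $\C$. The weights $12$ and $48$ are the first two terms of a general lower bound.

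\begin{theo}\label{theo:weights}
Let $g\geq3$. Every system of homogeneous generators of $\bigoplus_{n\geq0}H^0(\mA_g,\omega^n)$ contains a form whose weight is a positive multiple of $3\cdot4^g$.
\end{theo}

The second application concerns Chai's base change conductor $c(A)$ \cite{Ch00}. This rational number is the local term in the difference between the Faltings height and the stable Faltings height.

\begin{theo}\label{theo:cond}
Let $g\geq3$ and let $p\leq2g+1$ be a prime.
\begin{enumerate}
\item[(i)] Suppose $p$ odd. Let $A$ be a principally polarized abelian variety of dimension $g$, with potentially good reduction, over a complete discretely valued field with perfect residue field of characteristic $p$. Then $p^{m_p}c(A)\in\Z_{(p)}$.
\item[(ii)] There are a principally polarized abelian variety $A$ of dimension $g$ over a number field and a place $v\mid p$ of potentially good reduction such that $p^{m_p}$ divides the denominator of $c_v(A)$.
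\end{enumerate}
\end{theo}

\subsubsection{}
We first make the problem local and dispose of its tame part. Throughout, $k=\overline{\F}_p$ and $W=W(k)$. For $x=(A,\lambda)\in\mA_g(k)$, let $R_x$ be the universal deformation ring over $W$. The finite group $G_x=\Aut(A,\lambda)$ acts on $R_x$, and semi-linearly on the free $R_x$-module $\omega_x$ of rank one. It acts on the closed fibre of $\omega_x$ by a character $\chi_x\colon G_x\to k^\times$.

\begin{defin}
The integers $n$ such that $\omega_x^n$ has a $G_x$-invariant generator form a subgroup of $\Z$. Its non-negative generator $\nu(x)$ is the \emph{local index} at $x$.
\end{defin}

\begin{prop}\label{prop:local}
\leavevmode
\begin{enumerate}
\item[(i)] The line bundle $\omega^n$ descends over $\Z[1/d]$ if and only if $\nu(x)\mid n$ for all $x$ of characteristic prime to $d$.
\item[(ii)] If $\omega_x^n$ has a generator invariant under a subgroup $H\subset G_x$, then $\nu(x)$ divides $n[G_x:H]$. In particular $\nu(x)$ divides $|G_x|$.
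\item[(iii)] The prime-to-$p$ part of $\nu(x)$ is the order of $\chi_x$. It divides $T(2g)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The condition is clearly necessary. Conversely, $\rho_*$ commutes with flat base change, and the stack becomes $[\Spec R_x/G_x]$ over the completed strict henselization of $A_g$ at $x$. So if $\nu(x)\mid n$, the map $\rho^*\rho_*\omega^n\to\omega^n$ is surjective at $x$. Then $\omega^n$ is trivial on $\rho^{-1}(U)$ for an open neighbourhood $U$ of $\rho(x)$. These open sets contain all closed points, so they form a cover. The transition functions come from $A_g$ because $\rho_*\OO=\OO$.

(ii) Take the product of the translates of the generator over $G_x/H$.

(iii) The order of $\chi_x$ is prime to $p$ and divides $\nu(x)$. Let $H$ be a Sylow $\ell$-subgroup with $\ell\neq p$. Averaging gives a generator of $\omega_x$ on which $H$ acts by the Teichm\"uller lift of $\chi_x$, and (ii) gives the first claim. If an automorphism has order $\ell^b$ with $b\geq1$, then $\ell^{b-1}(\ell-1)\leq2g$, so $b\leq m_\ell$.
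\end{proof}

\subsubsection{}
It remains to find the power of $p$ in $\nu(x)$. The upper bound, for $p$ odd, occupies Part~\ref{sec:upper}. The value of a theta function at a torsion point trivializes $\omega$ up to torsion prime to $p$, provided that it does not vanish. We therefore look for a point outside the theta divisor whose orbit under a given $p$-group is small. If the group has order larger than $p^{m_p}$, we show that the abelian variety is joined to a product by a chain of Moret-Bailly lines \cite{MB81}. On a product there are small orbits outside the theta divisor. This property passes along each line, because a theta value has at most $(p-1)/2$ zeros on the line, while an automorphism of order $p$ supplies $p$ points to test.

\subsubsection{}
The lower bound is proved in Part~\ref{sec:lower}, for all $p$. We construct a Moret-Bailly line through a product, on which the automorphisms of the factors act by $p^{m_p}$ distinct translations. For $p\leq3$ these lines are parametrized by a Fermat hypersurface, as in the description of supersingular threefolds by Li and Oort \cite{LO98}.

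Part~\ref{sec:appl} contains the applications. There the automorphisms of the special fibre serve as a descent datum for a totally ramified extension. This device was used to prescribe finite monodromy groups by Silverberg and Zarhin \cite{SZ05} in equal characteristic, and by Philip \cite{Ph24} over number fields. We pass to characteristic zero by means of close local fields, an idea of Krasner and Deligne \cite{De84}.

\section{Theta divisors and $p$-groups of automorphisms}\label{sec:upper}

\subsection{Dieudonn\'e lattices and Moret-Bailly lines}

\subsubsection{}
Let $(A,\lambda)$ be principally polarized over $k$, with covariant Dieudonn\'e module $M$ and Rosati involution $\dagger$. The space $D=M[1/p]$ carries an alternating form with $\langle Fu,v\rangle=\langle u,Vv\rangle^\sigma$, and $M=M^\vee$.

A \emph{Dieudonn\'e lattice} is a $W$-lattice $\Lambda\subset D$ stable under $F$ and $V$. It defines an abelian variety $A_\Lambda$, related to $A$ by isogenies of $p$-power degree. If $\Lambda\subset\Lambda^\vee$, then $\lambda$ induces a polarization of $A_\Lambda$ whose kernel has Dieudonn\'e module $\Lambda^\vee/\Lambda$. An element $\gamma\in\End(A)[1/p]$ with $\gamma^\dagger\gamma=1$ gives an isomorphism $A_\Lambda\to A_{\gamma\Lambda}$ which respects these polarizations.

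\begin{lem}\label{lem:line}
Let $N\subset N^\vee$ be a Dieudonn\'e lattice such that $N^\vee/N$ has length $2$ and is killed by $F$ and $V$. There is a principally polarized abelian scheme $\mX$ over a projective line $\PP_N$ with the following properties.
\begin{enumerate}
\item[(i)] The points of $\PP_N(k)$ are the lattices $\Lambda$ with $N\subsetneq\Lambda\subsetneq N^\vee$. The fibre at $\Lambda$ is $A_\Lambda$.
\item[(ii)] The line bundle $\omega$ has degree $p-1$ on $\PP_N$.
\item[(iii)] The automorphisms of the polarized variety $A_N$ act on $\mX\to\PP_N$.
\end{enumerate}
\end{lem}

\begin{proof}
This is the construction of \cite{MB81}. The polarization $\eta$ of $A_N$ has kernel $\alpha_p^2$. Let $\PP_N$ be the space of lines in $\Lie\Ker\eta$. Let $\mH\subset\Ker\eta\times\PP_N$ be the tautological subgroup of order $p$, which is the kernel of Frobenius in the line bundle $\OO(-1)$. A subgroup of prime order is isotropic for the commutator pairing \cite[\S23, Lemma 1]{Mu70}. As $\PP_N$ is reduced, $\mH$ is isotropic. So $\eta$ descends to a principal polarization of $\mX=(A_N\times\PP_N)/\mH$. This gives (i) and (iii).

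The co-Lie complex of $\mH$ is represented by $[\OO(p)\to\OO(1)]$. It is also represented by the map from the Hodge bundle of $\mX$ to the trivial Hodge bundle of $A_N\times\PP_N$. Comparing determinants gives (ii).
\end{proof}

\subsubsection{}\label{par:cyclo}
Suppose $p$ odd. Let $B$ be a polarized abelian variety of dimension $h=(p-1)/2$ with an automorphism $\zeta$ of order $p$ which preserves the polarization. The characteristic polynomial of $\zeta$ is the cyclotomic polynomial. So the Dieudonn\'e module of $B$ is free of rank one over the discrete valuation ring $O=W[\zeta]$, whose uniformizer is $\pi=\zeta-1$.

The $O$-lattices $L$ in the rational Dieudonn\'e module are the multiples of one of them by the powers of $\pi$. All are Dieudonn\'e lattices, and they satisfy
\begin{equation}\label{eq:cyclo}
FL=VL=\pi^hL,\qquad(\pi L)^\vee=\pi^{-1}L^\vee.
\end{equation}
Indeed, $FL$ and $VL$ are $O$-submodules of colength $h$, and $\pi^\dagger=-\zeta^{-1}\pi$. In particular, at most one $O$-lattice is self-dual.

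\subsection{Theta divisors}

\subsubsection{}
Until the end of Part~\ref{sec:upper}, the prime $p$ is odd. Let $f\colon X\to S$ be a principally polarized abelian scheme, with $2$ invertible on $S$. The symmetric rigidified line bundles $\mL$ which induce the polarization correspond bijectively to the quadratic forms $q\colon X[2]\to\{\pm1\}$ which refine the Weil pairing. The bijection is $\mL\mapsto e_*^{\mL}$, see \cite[\S2]{Mu66}. We call $q$ a \emph{characteristic}. The sheaf $f_*\mL$ is invertible, and the theta divisor $\Theta$ is the zero locus of $f^*f_*\mL\to\mL$. The key formula \cite[Theorem I.5.1]{FC90} states that
\begin{equation}\label{eq:key}
(f_*\mL)^{8}\otimes\omega^{4}\simeq\OO_S .
\end{equation}

This isomorphism can be chosen functorially, that is, on the stack of triples $(X,\lambda,q)$. Indeed, level $4$ structures present that stack as $[Y/G]$, with $Y$ smooth and quasi-projective over $\Z[1/2]$ and $G$ finite. Let $E$ be the free locus in a large multiple of the regular representation of $G$. Its complement has codimension at least $2$. So the scheme $(Y\times E)/G$ has the same Picard group as $[Y/G]$, and we apply \eqref{eq:key} to it.

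\begin{lem}\label{lem:triv}
Let $x=(A,\lambda)\in\mA_g(k)$. Suppose that $H\subset G_x$ fixes a characteristic $q$ and a point $y\in A[2^\infty]$ outside the theta divisor of $q$. Then $\omega_x^n$ has an $H$-invariant generator for some power $n$ of $2$.
\end{lem}

\begin{proof}
Both $q$ and $y$ lift uniquely to $R_x$, so the lifts are $H$-invariant. Since $y\notin\Theta$, the evaluation map $f_*\mL\to y^*\mL$ is an isomorphism. Let $d$ be the order of $y$. The canonical isomorphism $[d]^*\mL\simeq\mL^{d^2}$ trivializes $y^*\mL^{d^2}$. With \eqref{eq:key}, this gives an $H$-equivariant trivialization of $\omega_x^{4d^2}$.
\end{proof}

The upper bound on $\nu(x)$ is thus reduced to the following statement.

\begin{theo}\label{theo:orbit}
Let $(A,\lambda)$ be principally polarized of dimension $g$ over $k$. Let $P\subset\Aut(A,\lambda)$ be a $p$-group which fixes a characteristic $q$. Then some point of $A[2^\infty]$ outside the theta divisor of $q$ has a $P$-orbit with at most $p^{m_p}$ elements.
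\end{theo}

\subsubsection{}
We identify $A_\Lambda[2^\infty]$ with $A[2^\infty]$ for all Dieudonn\'e lattices $\Lambda$. A characteristic $q$ of $A$ then defines a theta divisor $\Theta_\Lambda\subset A_\Lambda$ for each self-dual $\Lambda$. Suppose that $\gamma\in\End(A)[1/p]$ satisfies $\gamma^\dagger\gamma=1$ and fixes $q$. Then
\begin{equation}\label{eq:transport}
y\in\Theta_\Lambda\iff\gamma y\in\Theta_{\gamma\Lambda}\qquad(y\in A[2^\infty]).
\end{equation}

\begin{lem}\label{lem:zeros}
Let $N$ be as in Lemma~\ref{lem:line} and let $y\in A[2^\infty]$. The set of $\Lambda\in\PP_N(k)$ with $y\in\Theta_\Lambda$ is either all of $\PP_N(k)$ or has at most $(p-1)/2$ elements.
\end{lem}

\begin{proof}
The $2$-power torsion of $\mX$ is constant. So $q$ defines a line bundle $\mL$ on $\mX$, and $y$ defines a section. The set in question is the zero locus of $f_*\mL\to y^*\mL$. The target is a torsion line bundle, so it has degree $0$. The source has degree $-(p-1)/2$, by \eqref{eq:key} and Lemma~\ref{lem:line}(ii).
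\end{proof}

\subsection{Interlude on large $p$-groups}

Let $P\subset\Aut(A,\lambda)$ be a $p$-group. We begin with a decomposition of $A$ up to isogeny. The argument is the one used by Roquette \cite{Ro58} for rational representations.

\begin{lem}\label{lem:blocks}
There are non-zero orthogonal idempotents $e_1,\dots,e_r\in\End(A)[1/p]$ with the following properties. They have sum $1$, are fixed by $\dagger$, and are permuted by $P$ under conjugation. If $P_i$ is the stabilizer of $e_i$, the group $C_i=\{\gamma e_i:\gamma\in P_i\}$ is cyclic.
\end{lem}

\begin{proof}
Among the families which have all these properties except perhaps the last, choose one with $r$ maximal. Suppose that $C_i$ is not cyclic. As $p$ is odd, it has a normal subgroup $E\simeq(\Z/p)^2$ \cite[Theorem 5.4.10]{Go68}. The primitive idempotents of $\Q[E]$ lie in $\Z[1/p][E]$. Their images in $e_i\End(A)[1/p]e_i$ have sum $e_i$, are fixed by $\dagger$, and are permuted by $P_i$. The group $E$ has cyclic image in each simple factor of $\Q[E]$, so at least two of these idempotents have non-zero image. We may therefore refine $e_i$, and transport the refinement to the conjugates of $e_i$. This contradicts the maximality of $r$.
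\end{proof}

Write $|C_i|=p^{k_i}$ and $2g_i=\dim e_iD$. Call the index $i$ \emph{minimal} if $k_i=1$ and $2g_i=p-1$. When $k_i\geq1$ we have $2g_i\geq p^{k_i-1}(p-1)$. Hence
\begin{equation}\label{eq:nonmin}
(p-1)k_i+1\leq2g_i\qquad\text{if $i$ is not minimal.}
\end{equation}
For each minimal $i$ we choose a generator $\zeta_i$ of $C_i$. Paragraph~\ref{par:cyclo} then applies to $e_iD$.

\begin{lem}\label{lem:code}
Let $S$ be a finite set and $C\subset\F_p^S$ a subspace with $\dim C>|S|/2$. There are two vectors of $C$ whose supports have exactly one element in common.
\end{lem}

\begin{proof}
For $S'\subset S$, let $C(S')$ be the space of vectors of $C$ supported in $S'$. Replace $S$ by a smallest subset $S'$ with $\dim C(S')>|S'|/2$, and replace $C$ by $C(S')$. For a non-empty $T\subset S$, the coordinate forms $(x_t)_{t\in T}$ on $C$ then have rank
\[
\dim C-\dim C(S\smallsetminus T)\geq\frac{|S|+1}{2}-\frac{|S|-|T|}{2}=\frac{|T|+1}{2}.
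\]
Fix $i\in S$ and list the coordinate forms, with $x_i$ listed twice. Every sublist has length at most twice its rank. By the partition theorem of Horn, Rado and Edmonds \cite{Ed65}, a list with this property splits into two linearly independent sublists. The two copies of $x_i$ lie in different sublists. So $S\smallsetminus\{i\}=T_1\sqcup T_2$, and for $j=1,2$ some vector of $C$ vanishes on $T_j$ but not at $i$.
\end{proof}

\begin{prop}\label{prop:large}
Suppose $|P|>p^{m_p}$. There is a $P$-orbit $I$ of minimal indices such that, for every $i\in I$, the space $e_iD$ contains a self-dual $O$-lattice $M_i$ and $e_iM\subset\pi^{-1}M_i$.
\end{prop}

\begin{proof}
Let $S$ be the set of minimal indices. Let $C$ be the group of $\gamma\in P$ which fix all indices and satisfy $\gamma e_i=e_i$ for $i\notin S$. It is a subspace of $\prod_{i\in S}C_i=\F_p^S$. The image of $P$ in the symmetric group has order at most $p^{r/(p-1)}$. Using \eqref{eq:nonmin}, we find
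\begin{align*}
2g<(p-1)\log_p|P|&\leq(p-1)\dim C+\sum_{i\notin S}\big((p-1)k_i+1\big)+|S|\\
&\leq(p-1)\dim C+2g-(p-2)|S|.
\end{align*}
As $p\geq3$, this gives $\dim C>|S|/2$.

By Lemma~\ref{lem:code} there are $\gamma,\gamma'\in C$ whose supports meet in a single index $i$. We may assume $\gamma e_i=\gamma'e_i=\zeta_i$. The endomorphism $(\gamma-1)(\gamma'-1)$ of $A$ acts by $\pi^2$ on $e_iD$ and by $0$ on the other summands. Therefore
\[
\pi^2e_iM\subset M\cap e_iD=(e_iM)^\vee\subset e_iM,
\]
where the dual is taken in $e_iD$. The lattice $e_iM$ is stable under $O$, so $(e_iM)^\vee=\pi^be_iM$ with $0\leq b\leq2$. The form is alternating, so the colength $b$ is even. Then $M_i=\pi^{b/2}e_iM$ is self-dual, and $e_iM\subset\pi^{-1}M_i$. Conjugating by $P$ gives the same conclusion on the orbit $I$ of $i$.
\end{proof}

\subsection{Conclusion}

\subsubsection{}
Suppose that $P$ fixes $q$, and let $I$ be as in Proposition~\ref{prop:large}. For $i\in I$ put
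\[
z_i=\zeta_i+(1-e_i)\in\End(A)[1/p].
\]
This element has order $p$ and satisfies $z_i^\dagger z_i=1$. It also fixes $q$. Indeed, the decomposition $A[2]=e_iA[2]\oplus(1-e_i)A[2]$ is orthogonal. On the first summand $z_i$ agrees with an element of $P$, and on the second it is the identity. Note that $z_i$ need not be an automorphism of $A$.

\begin{lem}\label{lem:step}
Let $i\in I$ and let $\Lambda$ be a self-dual Dieudonn\'e lattice with $e_i\Lambda\subset\pi^{-1}M_i$. Put
\[
N=\{u\in\Lambda:e_iu\in M_i\},\qquad\Lambda'=N+M_i.
\]
Then $\Lambda'$ is a self-dual Dieudonn\'e lattice. If $y\in A[2^\infty]$ lies outside $\Theta_{\Lambda'}$, then $z_i^by$ lies outside $\Theta_\Lambda$ for some $b$.
\end{lem}

\begin{proof}
By duality, $\pi M_i\subset\Lambda$. If $N=\Lambda$, then also $M_i\subset\Lambda$, so $\Lambda'=\Lambda$ and there is nothing to prove.

Otherwise $M_i\cap\Lambda=\pi M_i$ and $N^\vee=\Lambda+M_i$. We obtain a decomposition of Dieudonn\'e modules
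\[
N^\vee/N=\Lambda/N\oplus\Lambda'/N\simeq\pi^{-1}M_i/M_i\oplus M_i/\pi M_i .
\]
By \eqref{eq:cyclo}, $F$ and $V$ kill this module. So $\Lambda$ and $\Lambda'$ are two points of the line $\PP_N$. In particular $\Lambda'$ is self-dual.

We have $(z_i-1)N\subset\pi M_i\subset N$, so $z_i$ acts on $\PP_N$. On the other hand, $(z_i-1)\Lambda=\pi e_i\Lambda$ lies in $M_i$ but not in $\pi M_i$, so $z_i$ does not fix $\Lambda$. The lattices $z_i^{-b}\Lambda$ are therefore $p$ distinct points of $\PP_N$. Since $y\notin\Theta_{\Lambda'}$, Lemma~\ref{lem:zeros} shows that $y\notin\Theta_{z_i^{-b}\Lambda}$ for some $b$. We conclude by \eqref{eq:transport}.
\end{proof}

\subsubsection{}
We can now assemble these results.

\begin{proof}[Proof of Theorem~\ref{theo:orbit}]
We use induction on $g$, the case $g=0$ being trivial. The set $A[2^\infty]$ is Zariski dense, so it contains a point outside the theta divisor. If $|P|\leq p^{m_p}$, any such point will do.

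Otherwise take $I$ as in Proposition~\ref{prop:large}. For $J\subset I$ put
\[
M(J)=\{u\in M:e_ju\in M_j\text{ for all }j\in J\}+\sum_{j\in J}M_j .
\]
Then $M(\emptyset)=M$. For $i\in I\smallsetminus J$ we have $e_iM(J)\subset e_iM\subset\pi^{-1}M_i$, and the operation of Lemma~\ref{lem:step} takes $M(J)$ to $M(J\cup\{i\})$. So all the $M(J)$ are self-dual Dieudonn\'e lattices.

The group $P$ permutes the $M_i$, by their uniqueness. Hence $M(I)$ is stable under $P$. It is also stable under the $e_i$ for $i\in I$. Thus
\[
A_{M(I)}=\prod_{i\in I}B_i\times A'
\]
as a principally polarized variety, with $\dim B_i=(p-1)/2$. The group $P$ permutes the $B_i$ and acts on $A'$. The form $q$ restricts to a characteristic on each factor. A point lies outside $\Theta_{M(I)}$ exactly when each component lies outside the theta divisor of its factor.

By induction there is a $P$-orbit $Y'\subset A'[2^\infty]$ outside the theta divisor, with $|Y'|\leq p^{m_p-|I|}$. Fix $i\in I$ and choose a $C_i$-orbit $Y_i\subset B_i[2^\infty]$ outside the theta divisor. For $\gamma\in P$ put $Y_{\gamma(i)}=\gamma Y_i$, which depends only on $\gamma(i)$. The set
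\[
Y=\prod_{j\in I}Y_j\times Y'
\]
has at most $p^{m_p}$ elements and does not meet $\Theta_{M(I)}$. It is stable under $P$ and under all the $z_j$ with $j\in I$.

Now remove the indices of $I$ one at a time. Lemma~\ref{lem:step} shows at each step that $Y\not\subset\Theta_{M(J)}$. For $J=\emptyset$ we obtain a point of $Y$ outside $\Theta_M$, and its $P$-orbit is contained in $Y$.
\end{proof}

\begin{cor}\label{cor:upper}
If $p$ is odd, then $v_p(\nu(x))\leq m_p$ for all $x\in\mA_g(k)$.
\end{cor}

\begin{proof}
A Sylow $p$-subgroup $P$ of $G_x$ fixes one of the $4^g$ characteristics. Let $H\subset P$ be the stabilizer of the point given by Theorem~\ref{theo:orbit}. Then $v_p([G_x:H])\leq m_p$. Apply Lemma~\ref{lem:triv} and Proposition~\ref{prop:local}(ii).
\end{proof}

\section{Realization of large local indices}\label{sec:lower}

\subsection{A line with many translations}

\subsubsection{}
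In this part $p\leq2g+1$ is any prime. We assume $g\geq2$, and $g\geq3$ if $p=2$. We first choose a principally polarized variety $B$, a $p$-group $\Gamma_0$ of automorphisms of $B$, an endomorphism $\pi$ of degree $p$ and an integer $r$.

\begin{itemize}
\item If $p$ is odd, $B$ is the Jacobian of $y^2=x^p-x$. The group $\Gamma_0$ is generated by the automorphism $\zeta$ induced by $x\mapsto x+1$. We put $\pi=\zeta-1$, $r=m_p$ and $\kappa=\F_p$.
\item If $p=2$, $B$ is the elliptic curve $y^2+y=x^3$, whose endomorphism ring is the Hurwitz order. The group $\Gamma_0$ is the quaternion group of order $8$. We put $\pi=1+i$, $r=g$ and $\kappa=\F_4$. The element $\pi$ generates the two-sided maximal ideal above $2$, whose residue field is $\F_4$.
\end{itemize}

In both cases $|\kappa|^r=p^{m_p}$ and $r\dim B\leq g$. The Dieudonn\'e module $M_B$ satisfies \eqref{eq:cyclo} with $h=\dim B$. Let $\varepsilon\in M_B$ generate $M_B/\pi M_B$. Then $\langle\varepsilon,\pi^{-1}\varepsilon\rangle$ has valuation $-1$. For $\gamma\in\Gamma_0$, the element $(\gamma-1)\pi^{-1}$ is an endomorphism of $B$. It acts on $M_B/\pi M_B$ by a scalar $\delta(\gamma)$, and $\delta$ maps $\Gamma_0$ onto $\kappa$.

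Let $A$ be the product of $B^r$ with any principally polarized variety of dimension $g-r\dim B$. It defines a point $x\in\mA_g(k)$, and $\Gamma=\Gamma_0^r$ is a subgroup of $G_x$.

\begin{prop}\label{prop:transl}
There is a $\Gamma$-stable lattice $N$ as in Lemma~\ref{lem:line} with the following properties. The Dieudonn\'e module $M$ of $A$ is a point of $\PP_N$, and the image $\overline\Gamma$ of $\Gamma$ in $\Aut\PP_N$ has order $p^{m_p}$.
\end{prop}

\begin{proof}
We choose $a_1,\dots,a_r\in k$ such that
\begin{enumerate}
\item[(a)] $a_1^2,\dots,a_r^2$ are linearly independent over $\kappa$;
\item[(b)] $\sum a_i^{p+1}=0$ if $p\leq3$.
\end{enumerate}
This is clearly possible for $p\geq5$. For $p\leq3$ we have $r=g$. If $r\geq3$, equation (b) defines an irreducible hypersurface of degree at least $3$. It is not contained in the finite union of the quadrics $\sum d_ia_i^2=0$ with $0\neq d\in\kappa^r$. If $p=3$ and $r=2$, any non-zero solution of (b) has $(a_2^2/a_1^2)^2=-1$, so (a) holds.

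Let $\varepsilon_i$ be the copy of $\varepsilon$ in the $i$-th factor, and let $[a_i]$ be the Teichm\"uller lift of $a_i$. Put
\[
u=\sum_i[a_i]\,\pi^{-1}\varepsilon_i,\qquad N=(M+Wu)^\vee=\{w\in M:\langle w,u\rangle\in W\}.
\]
The vectors $pu$, $Fu$ and $Vu$ lie in $M$. So $N^\vee=M+Wu$ and $N$ are Dieudonn\'e lattices, $N^\vee/N$ has length $2$, and $FM+VM\subset N$. Moreover
\[
\langle Fu,u\rangle=\langle F\pi^{-1}\varepsilon,\pi^{-1}\varepsilon\rangle\sum_i[a_i^{p+1}].
\]
By \eqref{eq:cyclo}, the first factor lies in $p^{-1}W$, and it lies in $W$ if $p\geq5$. With (b), this gives $Fu\in N$. Since $\langle u,Vu\rangle^\sigma=\langle Fu,u\rangle$, we also have $Vu\in N$. So $F$ and $V$ kill $N^\vee/N$.

Let $\gamma=(\gamma_i)\in\Gamma$. We have $(\gamma-1)u\in M$ and $(\gamma-1)M\subset(\pi M_B)^r\subset N$. Thus $\gamma$ preserves $N$ and acts unipotently on $N^\vee/N$. It acts trivially on $\PP_N$ if and only if $(\gamma-1)u\in N$. Now
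\[
\langle(\gamma-1)u,u\rangle\equiv\langle\varepsilon,\pi^{-1}\varepsilon\rangle\sum_i[\delta(\gamma_i)a_i^2]\pmod W .
\]
Hence $\overline\Gamma$ is isomorphic to $\sum_i\kappa a_i^2$, which has order $p^{m_p}$ by (a).
\end{proof}

\subsubsection{}\label{par:form}
The group $\Gamma$ fixes the point $M\in\PP_N$. Let $L$ be the completion of the function field $k(\PP_N)$ at this point, and let $K=L^{\overline\Gamma}$. The extension $L/K$ is totally ramified of degree $p^{m_p}$.

By Lemma~\ref{lem:line}(ii), $\omega$ has a section $\eta$ on $\PP_N$ with divisor $(p-1)[M]$, unique up to a scalar. A $p$-group has no non-trivial character with values in $k^\times$. So $\eta$ is $\Gamma$-invariant.

\begin{cor}\label{cor:lower}
The local index $\nu(x)$ is divisible by $p^{m_p}$.
\end{cor}

\begin{proof}
A $G_x$-invariant generator of $\omega_x^n$ pulls back to a $\Gamma$-invariant generator $s$ of $\omega^n$ over $\OO_L$. Then $\eta^n/s$ belongs to $K$, and its valuation in $L$ is $n(p-1)$. So $p^{m_p}$ divides $n$.
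\end{proof}

\subsection{Proof of the main theorem}

We still need the contribution of the prime $2$ in the other characteristics.

\begin{lem}\label{lem:two}
Let $g\geq2$ and $b=\lfloor\log_22g\rfloor$. In odd characteristic, $v_2(\nu(x))\leq b$ for all $x$. If $\omega^n$ descends over $\C$, then $2^b\mid n$.
\end{lem}

\begin{proof}
Let $\gamma\in G_x$ have order a power of $2$. Its characteristic polynomial on $H^1_{\mathrm{dR}}$ is the reduction of a product of cyclotomic polynomials. Its eigenvalues there are those on the invariant $1$-forms, together with their inverses. So for $j\geq3$, the number of eigenvalues of order $2^j$ on the invariant $1$-forms is a multiple of $2^{j-2}$. This number is even, and it is zero unless $2^{j-1}\leq2g$. The product of these eigenvalues thus has order dividing $2^b$. The remaining eigenvalues have order dividing $4$, and $b\geq2$. Proposition~\ref{prop:local}(iii) gives the first claim.

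For the second, let $\zeta$ be a root of unity of order $2^{b+1}$ and let $d=2^{b-1}\leq g$. The exponents $-1,3,5,\dots,2d-1$ define a CM type $\Phi$ of $\Q(\zeta)$. The different of $\Q(\zeta)$ has the purely imaginary generator $2^b\sqrt{-1}$. By a theorem of Weber \cite{We99}, the units of the maximal real subfield have all possible signatures. Hence $\C^d/\Phi(\Z[\zeta])$ has a principal polarization preserved by $\zeta$. The exponents in $\Phi$ have sum $d^2-2\equiv2\pmod4$. So $\zeta$ acts on the fibre of $\omega$ by a root of unity of order $2^b$. It remains to take a product with a principally polarized variety of dimension $g-d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Proposition~\ref{prop:local}(i), we must compute the least common multiple of the $\nu(x)$. Let $p$ be odd. Proposition~\ref{prop:local}(iii) and Corollary~\ref{cor:upper} give $v_p(\nu(x))\leq m_p$ in every characteristic. If $m_p>0$, Corollary~\ref{cor:lower} gives a point of characteristic $p$ where equality holds. Together with Lemma~\ref{lem:two}, this proves (i). It also gives the odd part of $N_g$.

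For $g\geq3$, Corollary~\ref{cor:lower} gives $v_2(N_g)\geq2g$. In characteristic $2$, the group $G_x$ acts faithfully on the $3$-torsion. So $\nu(x)$ divides $|\Sp_{2g}(\F_3)|$, whose $2$-adic valuation is $3g+v_2(g!)$. This proves (ii).
\end{proof}

\begin{rem}
The proof of Corollary~\ref{cor:upper} does not extend to $p=2$. In residue characteristic $2$ the symmetric theta divisors do not form an \'etale cover, and the count in Proposition~\ref{prop:large} needs $p\geq3$.
\end{rem}

\section{Applications to modular forms and to conductors}\label{sec:appl}

\subsection{Weights of generators}

\begin{proof}[Proof of Theorem~\ref{theo:weights}]
Take $p=2$ and let $x=B^g$ be the point of Part~\ref{sec:lower}. Corollary~\ref{cor:lower} gives $4^g\mid\nu(x)$. An automorphism of order $3$ of one factor acts on the fibre of $\omega$ by a primitive cube root of unity. So $3\cdot4^g\mid\nu(x)$.

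A positive power of $\omega$ is generated by its global sections over $\Z$ \cite[V.2]{FC90}. Some form of positive weight is therefore non-zero at $x$, and so is one of the generators of positive weight. If $n$ is the weight of this generator, it gives a $G_x$-invariant generator of $\omega_x^n$. Hence $\nu(x)\mid n$.
\end{proof}

\begin{rem}
For $p=3$ the curve $B$ has an automorphism of order $4$. For $g\geq2$, the same proof gives a generator of weight divisible by $4\cdot3^g$, even over $\Z[1/2]$. For $g=2$ this accounts for the weight $36$ in Igusa's list.
\end{rem}

\subsection{Denominators of base change conductors}

\subsubsection{}
Let $K$ be a complete discretely valued field with perfect residue field, and let $v$ be its normalized valuation. Let $A$ be a principally polarized abelian variety over $K$ which has good reduction over a finite extension $K'$. Let $\eta_K$ and $\eta_{K'}$ generate the invariant top forms of the N\'eron models over $\OO_K$ and $\OO_{K'}$. By definition, $c(A)=v(\eta_{K'}/\eta_K)$.

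Put $n=N_g$. Choose an affine open set $U\subset A_g$ which contains the reduction of $A$, and such that $\omega^n$ has a generator $s$ on $\rho^{-1}(U)$. Then $s(A)$ is defined over $K$, and it is a unit multiple of $\eta_{K'}^n$. For any non-zero invariant top form $\eta$ over $K$, we deduce
\begin{equation}\label{eq:cond}
c(A)\equiv\frac1n\,v\big(s(A)/\eta^n\big)\pmod\Z .
\end{equation}
In particular $N_g\,c(A)\in\Z$. With Theorem~\ref{theo:main}, this proves Theorem~\ref{theo:cond}(i).

Conversely, $\rho$ is proper. So any $A$ whose moduli point lies in $U(\OO_K)$ has potentially good reduction and satisfies \eqref{eq:cond}.

\subsubsection{}
For $e\geq1$, let $K_e=W[1/p](\varpi)$ with $\varpi^e=p$. We normalize its valuation by $v(\varpi)=1$.

\begin{lem}\label{lem:close}
Let $H$ be a smooth $\Z$-scheme, $h\in H(k((t)))$ a point and $f_0,\dots,f_l$ functions on $H$. Suppose that $f_0(h)\neq0$ and that $f_i(h)\in k[[t]]$ for $i\geq1$. For $e$ large, there is a point $h'\in H(K_e\cap\overline\Q)$ with $v(f_0(h'))=\operatorname{ord}_tf_0(h)$ and $v(f_i(h'))\geq0$ for $i\geq1$.
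\end{lem}

\begin{proof}
Shrinking $H$, we may assume that $H=\Spec\Z[X]/(Q_1,\dots,Q_b)$ for a tuple of variables $X$, and that a $b\times b$ Jacobian minor is non-zero at $h$. Write $h=t^{-d}\xi$, where $\xi$ has entries in $k[[t]]$. Using the isomorphism $\OO_{K_e}/p\simeq k[t]/t^e$, lift $\xi\bmod t^e$ to a tuple $\xi'$ in $\OO_{K_e}$.

Let $Q\in\Z[X]$ have degree at most $c$. Then $\varpi^{cd}Q(\varpi^{-d}\xi')$ is integral, and its reduction is $t^{cd}Q(h)\bmod t^e$. So $\xi'$ solves the integral equations $\varpi^{cd}Q_j(\varpi^{-d}X)=0$ modulo $\varpi^e$. For $e$ large, the valuation of their Jacobian minor at $\xi'$ does not depend on $e$. Hensel's lemma gives a point of $H(K_e)$ congruent to $\varpi^{-d}\xi'$ modulo $\varpi^{e-c'}$, with $c'$ independent of $e$. Applying the same comparison to the $f_i$, we see that this point satisfies the required conditions for $e$ large.

These conditions are open. The field $K_e\cap\overline\Q$ is henselian and dense in $K_e$, so its points are dense in $H(K_e)$.
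\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cond}(ii)]
We use the notation of Paragraph~\ref{par:form}, and write $K=k((t))$. The absolute Galois group of $K$ has cohomological dimension $1$. Its surjection onto $\overline\Gamma$ therefore lifts to a homomorphism to $\Gamma$. Through this lift, the action of $\Gamma$ on $\mX$ gives a descent datum on the polarized variety $\mX_{K^{\mathrm{sep}}}$. We obtain a principally polarized abelian variety $A_0$ over $K$ with potential reduction $x$. The invariant form $\eta$ descends to $A_0$. Choose $U$ and $s$ as above, with $\rho(x)\in U$. Then
\[
\frac1n\operatorname{ord}_t\big(s(A_0)/\eta^n\big)=-\frac{p-1}{p^{m_p}} .
\]

Let $H$ classify the principally polarized abelian varieties with moduli point in $U$, equipped with a linear rigidification and a generator $\eta$ of $\omega$. It is a scheme \cite[Chapter 7]{MFK94}. It is smooth over $\mA_g$, hence over $\Z$. The pair $(A_0,\eta)$ lifts to a point $h\in H(K)$. Apply Lemma~\ref{lem:close} with $f_0=s/\eta^n$, and with $f_1,\dots,f_l$ generators of the ring $\OO(U)$.

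We obtain a principally polarized abelian variety $A$ over a number field contained in $K_e$. We may assume that this field contains $\varpi$, so that $v$ restricts to a normalized valuation on it. The moduli point of $A$ is a $v$-integral point of $U$. Hence $A$ has potentially good reduction at $v$, and \eqref{eq:cond} gives
\[
c_v(A)\equiv-\frac{p-1}{p^{m_p}}\pmod\Z .\qedhere
\]
\end{proof}

\begin{rem}
For a tamely ramified abelian variety, $\exp(2\pi i\,c(A))$ is an eigenvalue of monodromy on $H^g$, by a theorem of Halle and Nicaise \cite{HN11}. If $p^b$ divides the order of an eigenvalue of inertia on the cohomology of $A$, with $b\geq1$, then $p^{b-1}(p-1)\leq2g$. So for $m_p\geq3$, this property fails in every cohomological degree for the varieties of Theorem~\ref{theo:cond}(ii).
\end{rem}

\end{document}
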